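# Fair vertex evaluation beyond twin cover: modular-width, split-width, and a dichotomy for cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Masařík and Toufar proved that Fair MSO₁ Vertex Evaluation is fixed-parameter tractable (FPT) by twin cover, and asked whether this extends to modular-width. We prove that it does. Our algorithm runs in linear time and works for the more general parameter split-width. We then extend tractability to decompositions along *near-splits*, which also capture vertex integrity and tree-cut width. Finally, we prove a dichotomy: every hereditary class of cuts that goes beyond near-splits makes the problem W[1]-hard.

## 1. Introduction

Let G = (V,E) have n vertices and m edges. Given capacities c: V → ℕ, a set W ⊆ V is *fair* if |N(v) ∩ W| ≤ c(v) for every v ∈ V.

> **Fair Evaluation.** Given G, c and a formula φ(X), find a fair set W with G ⊨ φ(W), or report that there is none.

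The problem of [1] is the case of an MSO₁ formula and a uniform capacity c ≡ τ. Our algorithms allow arbitrary capacities, vertex colours, and CMSO₁ formulas (MSO₁ with modular counting). Our hardness results use a uniform capacity, uncoloured graphs, and MSO₁. Throughout, f denotes a computable function.

### 1.1 Previous results

With the formula as an additional parameter, Fair MSO₁ Vertex Evaluation was known to be FPT for three pairwise incomparable parameters:

- twin cover, which is the main theorem of Knop, Masařík and Toufar [1];
- neighbourhood diversity, by Masařík and Toufar [2], extended in [3];
- vertex integrity, by Gima and Otachi [4].

It is W[1]-hard for treedepth plus feedback vertex set number [1]. Masařík, Olkowski and Zych-Pawlewicz [5] proved W[1]-hardness for cluster vertex deletion number, together with an FPT algorithm for a restricted family of problems.

Modular-width generalizes both twin cover and neighbourhood diversity [6]. For this parameter, [1] solves the special case Fair Vertex Cover and poses the general case as an open problem.

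### 1.2 New results

The *split-width* sw(G) is the largest order of a prime graph in the split decomposition of G, or 2 if there is none (see Section 3.1). It satisfies sw(G) ≤ mw(G) + 1, where mw is modular-width [7]. Trees, and all distance-hereditary graphs, have split-width 2, although their modular-width is unbounded.

**Theorem 1.** Fair Evaluation can be solved in time f(sw(G), |φ|)·(n+m).

**Corollary 2.** Fair Evaluation can be solved in time f(mw(G), |φ|)·(n+m), even with an additional constraint |W| ≤ κ.

This answers the question of [1]. The minimum fair cost τ can be found by binary search.

The next results need some terminology. For A ⊆ V, write Ā = V∖A, and let ∂A be the set of vertices of A with a neighbour in Ā. The *classes* of A are obtained by grouping the vertices of ∂A by their neighbourhood in Ā. The *cut matrix* M(A) is the adjacency matrix with rows ∂A and columns ∂Ā.

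- A is a *split* if ∂A is completely joined to ∂Ā. Singletons, modules and unions of components count as splits.
- A 0/1 matrix is *k-simple* if it has at most k distinct nonzero rows, and at most one of these occurs more than k times.
- A is a *k-near-split* if M(A) and its transpose are k-simple. Every split is a 1-near-split.

A *decomposition* of G is a rooted tree whose nodes are nonempty subsets of V. The root is V, the leaves are the singletons, and the children of each inner node partition it into at least two parts. Its *arity* is the largest number of children of a node.

A node A is a *k-hub* if it comes with a set K ⊆ A of at most k vertices such that:

- {v} is a child of A for each v ∈ K;
- every other child B has |∂B| ≤ k, and all neighbours of B outside B lie in K.

A decomposition has *width at most k* if every node is a k-near-split, and every node with more than k children is a k-hub.

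**Theorem 3.** Given a decomposition of width at most k, Fair Evaluation can be solved in time f(k, |φ|)·n^{O(1)}.

**Corollary 4.** Fair Evaluation is FPT parameterized by tree-cut width and |φ|, and by vertex integrity and |φ|. No decomposition needs to be supplied.

Thus Theorem 3 implies all three tractability results listed in Section 1.1. The tree-cut width case is new.

Near-splits are exactly the cuts for which such a theorem holds. Let 𝓜 be a class of 0/1 matrices closed under submatrices, row and column permutations, and transposition. In an *𝓜-decomposition*, each node is a split or has its cut matrix in 𝓜.

**Theorem 5 (dichotomy).** Consider Fair Evaluation on graphs given with an 𝓜-decomposition, parameterized by its arity and |φ|. If there is a k such that all matrices in 𝓜 are k-simple, the problem is FPT. Otherwise it is W[1]-hard, even for a fixed MSO₁ formula.

The theorems of [3,4] also allow several free sets and lower bounds on cardinalities. These features cannot be added to our results unless FPT = W[1].

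**Theorem 6.** Each of the following problems is W[1]-hard parameterized by twin cover, for a fixed first-order formula:

1. Fair Evaluation with an additional constraint |W| ≥ κ;
2. finding two fair sets W₁, W₂ with G ⊨ φ(W₁,W₂).

The hardness result of [1] for several free sets needs an unbounded number of them.

### 1.3 Method and credit

The Fair Vertex Cover algorithm of [1] stores, for each module, a trade-off between solution size and fair cost. For a general formula, the trade-offs of d sibling modules interact, and trying all combinations takes about n^d steps.

Our main observation is that this interaction is monotone once the logical types of the parts are fixed. If one part must select more boundary vertices, its neighbours have less spare capacity, and this can only increase the number they must select. There is therefore a least solution, which a one-directional search finds.

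The same principle makes min-closed constraint problems tractable [8]. Our treatment of hubs follows the integer programming approach of [4,9]. Classifying width measures by hereditary classes of cuts is an idea from [10].

## 2. Types

Let q bound the quantifier rank and the moduli of φ. We consider graphs with unary predicates: the colours used by φ, the set X, and boundedly many auxiliary labels. Two such graphs have the same *type* if they satisfy the same CMSO₁ sentences of quantifier rank and moduli at most q. We use the standard composition theorem.

**Fact 7** ([11, Chapter 5], [12]). The number of types is bounded by a computable function of q and the number of predicates. For each of the following operations, the type of the result is computable from the types of the operands:

- disjoint union;
- renaming, merging or erasing labels;
- adding all edges between two labels.

Whether φ holds is computable from the type.

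Number the classes of each node A. For W ⊆ A, let tp_A(W) be the type of G[A] with X = W and with label j on the j-th class.

**Lemma 8.** Let A have children A₁,…,A_d.

(a) Two classes of different children are either completely joined or have no edge between them.

(b) Each class of A is a union of classes of children.

(c) Suppose that d ≤ k and that A and each A_i have at most k classes. Then tp_A(W) is computable in time f(k,|φ|) from the types tp_{A_i}(W ∩ A_i) and the relations in (a) and (b).

*Proof.* Let u, u′ be in one class of A_i, and let v, v′ be in one class of A_j, with i ≠ j. Then uv ∈ E ⇔ u′v ∈ E ⇔ u′v′ ∈ E, which proves (a).

We have ∂A ∩ A_i ⊆ ∂A_i. Also, vertices with the same neighbours outside A_i have the same neighbours outside A. This proves (b).

For (c), give the children disjoint sets of labels and take their disjoint union. Add the edges described by (a), relabel according to (b), and apply Fact 7. ∎

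Apart from the final test of whether a type satisfies φ, our algorithms use only q and the set of colours. So, as in [1], the number of quantifiers of an MSO₁ formula can replace |φ| as the parameter, at the cost of a factor polynomial in |φ|.

## 3. Linear time for split-width

### 3.1 The decomposition

Cunningham's split decomposition [13] represents a connected graph by a tree whose leaves are the vertices and each of whose edges displays a split. Each inner node carries a quotient graph on its branches, in which two branches are adjacent if G has an edge between them. The quotient is a clique, a star, or else *prime*, meaning that it has no split with at least two vertices on each side. The tree and its quotients can be computed in linear time [14]. For a disconnected graph, we decompose each component.

At a clique or star node, every union of branches is a split, so the node can be refined into nodes of degree three. Do this, root each tree by subdividing an edge, and join the trees of the components by a binary tree. We obtain a decomposition of arity at most k = sw(G) in which every node is a split. Moreover, every node is contained in a component or is a union of components.

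For a node A, put P_A = ∂A and Q_A = ∂Ā. If A has children A₁,…,A_d, write i ∼ j when i ≠ j and there is an edge between A_i and A_j. Let I be the set of indices i such that A_i has a neighbour outside A. Both ∼ and I are read from the quotient. Since all nodes are splits,

$$
P_A=\bigcup_{i\in I}P_{A_i},\qquad |Q_{A_i}|=[i\in I]\,|Q_A|+\sum_{j\sim i}|P_{A_j}|. \tag{1}
$$

Here [·] is 1 if the condition holds and 0 otherwise. By (1), all the numbers |P_A| and |Q_A| can be computed in time O(k²n).

**Lemma 9.** Put μ_A = min(|P_A|, |Q_A|). Then Σ_A μ_A ≤ n + 3m.

*Proof.* The leaves contribute at most n. Nodes with P_A = ∅ contribute nothing. Every remaining inner node A lies within a component, and is of one of two kinds.

*Exactly one child, say A₁, meets P_A.* The nonempty set A∖A₁ has no neighbour outside A. By connectivity, one of its vertices has a neighbour in A₁, and so is adjacent to all of P_{A₁} = P_A. Hence A is the lowest node containing both ends of at least |P_A| edges. Nodes of this kind contribute at most m in total.

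*At least two children meet P_A.* Fix a left-to-right order of the tree. Let v(A) be the leftmost vertex of P_A in the second child that meets P_A. Then |Q_A| ≤ deg v(A).

The map A ↦ v(A) is injective. Indeed, suppose that v(A) = v(A′) = v with A ⊊ A′. The vertex v has a neighbour outside A′, and this neighbour is adjacent to all of P_A. Hence P_A ⊆ P_{A′}. But P_A contains a vertex to the left of v, and it lies in the same child of A′ as v. This contradicts the choice of v(A′).

Nodes of the second kind therefore contribute at most 2m. ∎

### 3.2 The tables

For W ⊆ A and x ∈ {0,…,|Q_A|}, say that W *tolerates* x if

$$
|N(v)\cap W|+[v\in P_A]\,x\le c(v)\qquad\text{for all }v\in A .
$$

The number x stands for the number of selected vertices in Q_A. Call W *viable* if it tolerates 0. The *pair* of a viable set W is (s,b), where s = |W ∩ P_A| and b is the largest x that W tolerates.

**Lemma 10.** A set W ⊆ A is viable if and only if all sets W_i = W ∩ A_i are viable and their pairs (s_i,b_i) satisfy

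$$
\lambda_i:=b_i-\sum_{j\sim i}s_j\ \ge 0\qquad(i=1,\dots,d). \tag{2}
$$

In that case, the pair of W is

$$
\Bigl(\ \sum_{i\in I}s_i,\ \ \min\bigl(\{|Q_A|\}\cup\{\lambda_i:i\in I\}\bigr)\Bigr). \tag{3}
$$

*Proof.* A vertex of A_i∖P_{A_i} has no neighbour outside A_i. A vertex of P_{A_i} has exactly Σ_{j∼i} |W ∩ P_{A_j}| neighbours in W∖A_i, and it belongs to P_A exactly when i ∈ I. So, for 0 ≤ x ≤ |Q_A|, the set W tolerates x if and only if each W_i tolerates

$$
x_i=[i\in I]\,x+\sum_{j\sim i}|W\cap P_{A_j}|.
$$

By (1), x_i lies in the permitted range {0,…,|Q_{A_i}|}. Thus W_i tolerates x_i exactly when it is viable and x_i ≤ b_i. Together with (1), this gives both claims. ∎

A pair (s,b) *dominates* (s′,b′) if s ≤ s′ and b ≥ b′. Consider the pairs of all viable sets W ⊆ A with tp_A(W) = t. Let 𝓛(A,t) list those not dominated by a different such pair, in increasing order of s. Both coordinates increase strictly along the list, so

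$$
|\mathcal L(A,t)|\le \mu_A+1. \tag{4}
$$

We compute these lists bottom-up. At a leaf {v}, both subsets are viable and have b = min(c(v), deg v).

### 3.3 The sweep

At an inner node A, fix types t₁,…,t_d for which all lists 𝓛(A_i,t_i) are nonempty. A *position* p = (p₁,…,p_d) points to one entry (s_i,b_i) of each list. Define λ_i(p) as in (2). The position is *feasible* if all λ_i(p) ≥ 0, and its *value* is then the pair (3).

Start with every pointer at the first entry of its list, and repeat the following step.

1. If λ_i(p) < 0 for some i, advance one such pointer p_i.
2. Otherwise, record p. If I = ∅, stop. If I ≠ ∅, advance p_i for an index i ∈ I that minimizes λ_i(p).

Stop also when the pointer to be advanced is already at the end of its list. The sweep takes at most Σ_i |𝓛(A_i,t_i)| steps.

**Lemma 11.** The value of every feasible position p′ is dominated by the value of a recorded position.

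*Proof.* The initial position is at most p′ in every coordinate. Let p be the last visited position with p ≤ p′. If the sweep records p and stops because I = ∅, then p and p′ both have value (0,0), and we are done.

Otherwise the sweep tries to advance some pointer p_i. By the choice of p, we have p_i = p′_i. Hence b_i is the same at p and p′, while each s_j is no larger at p than at p′. It follows that

$$
\lambda_i(p)\ge\lambda_i(p')\ge0 .
$$

So i was not chosen by rule 1. Therefore p was recorded, i ∈ I, and

$$
\min_{j\in I}\lambda_j(p)=\lambda_i(p)\ge\lambda_i(p')\ge\min_{j\in I}\lambda_j(p').
$$

Finally, Σ_{j∈I} s_j is no larger at p than at p′. ∎

**Proof of Theorem 1.** For each type t, run the sweep for all tuples (t₁,…,t_d) that compose to t under Lemma 8. Keep the non-dominated recorded values.

The result is 𝓛(A,t). By Lemmas 8 and 10, each recorded value is the pair of a viable set of type t. Conversely, let W be viable of type t. Replace the pair of each W ∩ A_i by an entry of the corresponding list that dominates it. By (2) and (3), this gives a feasible position whose value dominates the pair of W. By Lemma 11, some recorded value dominates that pair too.

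Each sweep produces its values in nondecreasing order of s. The number of sweeps is bounded in terms of k and |φ|, so their outputs can be merged and pruned in linear time. By (4), node A takes time f(k,|φ|)·Σ_i(μ_{A_i}+1). There are fewer than 2n nodes, so Lemma 9 gives the claimed total time.

At the root, viable means fair. We accept if 𝓛(V,t) is nonempty for a type t that satisfies φ. A solution is recovered by storing with each entry the position that produced it. ∎

**Proof of Corollary 2.** Add a universal vertex u with a new colour and capacity κ. Relativize φ to the old vertices and require u ∉ X. The new graph has modular-width at most max(2, mw(G)), so its split-width is at most one more than this. Apply Theorem 1. ∎

## 4. Near-splits

### 4.1 Proof of Theorem 3

Let A be a node or the complement of a node. Let Big(A) be its class with more than k vertices, or ∅ if there is none. Put S(A) = ∂A∖Big(A), so that |S(A)| ≤ k². For W, W′ ⊆ A, write W ≼ W′ if

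$$
W\cap S(A)=W'\cap S(A)\quad\text{and}\quad |W\cap \mathrm{Big}(A)|\le|W'\cap \mathrm{Big}(A)|.
$$

This relation has two properties.

**(P1)** If W ≼ W′, then each vertex outside A has at most as many neighbours in W as in W′. This holds because such a vertex is adjacent to all of Big(A) or to none of it.

**(P2)** If A has children A_i, and W_i ≼ W′_i within each A_i, then ⋃W_i ≼ ⋃W′_i within A. Indeed, Lemma 8(b) shows that S(A) ∩ A_i ⊆ S(A_i). It also shows that Big(A) is a union of some of the sets Big(A_i) and of subsets of the sets S(A_i).

The *state* of W ⊆ A is (tp_A(W), W ∩ S(A)). The number of states is bounded in terms of k and |φ|. At a node with at most k children, the states of the sets W ∩ A_i determine the state of W.

For U ⊆ Ā, call W ⊆ A *U-fair* if |N(v) ∩ (W ∪ U)| ≤ c(v) for all v ∈ A. We compute the table

> Best(A,σ,U) = a U-fair set W ⊆ A of state σ that minimizes |W ∩ Big(A)|, if one exists.

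By (P1) applied to Ā, being U-fair depends on U only through U ∩ S(Ā) and |U ∩ Big(Ā)|. So at most 2^{k²}(n+1) representative sets U are needed at each node. The table of a leaf is immediate, and the table of the root solves the problem. Two kinds of inner node remain.

**Nodes with at most k children.** Fix U and a state σ_i = (t_i,Y_i) for each child A_i. Put W_i⁰ = Y_i, and iterate

$$
U_i^r=U\cup\bigcup_{j\ne i}W_j^r,\qquad W_i^{r+1}=\mathrm{Best}(A_i,\sigma_i,U_i^r).
$$

Abandon this tuple of states if a required entry does not exist. By (P1), the iteration has the following property.

> (∗) Suppose that W_j^r ≼ Z_j ⊆ A_j for all j. Let Z ⊆ A_i have state σ_i and be (U ∪ ⋃_{j≠i} Z_j)-fair. Then Z is U_i^r-fair. Hence W_i^{r+1} exists and W_i^{r+1} ≼ Z.

As long as the iteration is not abandoned, W_i^r ≼ W_i^{r+1} for all i. This is clear for r = 0. The inductive step is (∗) with Z_j = W_j^{r+1} and Z = W_i^{r+2}.

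The numbers |W_i^r ∩ Big(A_i)| are therefore nondecreasing in r, and their sum is at most n. Within n+1 rounds, we either abandon the tuple or reach a round in which none of them changes. In the latter case, W_j^{r+1} ≼ W_j^r for all j. By (P1), each W_i^{r+1} is then U_i^{r+1}-fair. So ⋃_i W_i^{r+1} is U-fair, and we keep it as a candidate.

Now let W be any U-fair set whose parts W ∩ A_i have the states σ_i. Initially W_i⁰ ≼ W ∩ A_i. Apply (∗) inductively, with Z_j = W ∩ A_j and Z = W ∩ A_i. It shows that the iteration is never abandoned and that W_i^r ≼ W ∩ A_i throughout. The candidate has the same state as W, and by (P2) it is ≼ W.

Keeping the best candidate of each state, over all tuples of states, therefore fills the table correctly.

**Hubs.** Let A be a k-hub with set K, and call its children outside K *satellites*. Since ∂A ⊆ K, we have Big(A) = ∅. It thus suffices to find one U-fair set of each attainable state.

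Fix U and try every Y ⊆ K. A set W ⊆ A with W ∩ K = Y is U-fair exactly when W ∩ B is Y-fair for every satellite B and the capacities of the vertices in K are respected.

For a satellite B, the *profile* π of a set Z ⊆ B consists of:

- the type t(π) of G[B] with X = Z, where each vertex of ∂B is labelled by its neighbourhood in K;
- the numbers π(v) = |N(v) ∩ Z| ≤ k, for v ∈ K.

Since S(B) = ∂B, the profile is computable from the state of Z. The *menu* of B is the set of profiles of its Y-fair subsets, and can be read from its table. The numbers of possible profiles and menus are bounded in terms of k and |φ|.

For each menu R and each π ∈ R, introduce an integer variable z_{R,π} ≥ 0. It counts the satellites with menu R that use profile π. The U-fair choices are described exactly by

$$
\sum_{\pi\in R}z_{R,\pi}=\#\{\text{satellites with menu }R\}\qquad\text{for each }R,
$$

$$
|N(v)\cap(U\cup Y)|+\sum_{R,\pi}\pi(v)\,z_{R,\pi}\le c(v)\qquad\text{for each }v\in K .
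$$

It remains to control the type. Types form a finite commutative semigroup under disjoint union. Let Θ bound its size, and put ω = Θ!. For every type t and every a ≥ ω, the union of a graphs of type t has the same type as the union of a+ω such graphs.

Let n_t be the sum of the variables z_{R,π} with t(π) = t. For each t, guess e_t ∈ {0,…,2ω−1}. If e_t < ω, require n_t = e_t. Otherwise, require n_t = e_t + ωh_t for a new integer variable h_t ≥ 0.

These guesses cover all possibilities. Each guess determines the type of the disjoint union of the labelled satellites. Together with Y, it determines the state of W, by Fact 7.

The number of variables is bounded in terms of k and |φ|. Integer linear programming is FPT in the number of variables [15], so we can solve each of these programs. From a solution, we assemble W using the sets stored for the satellites.

There are fewer than 2n nodes, and each takes time f(k,|φ|)·n^{O(1)}. ∎

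### 4.2 Proof of Corollary 4

**Vertex integrity.** If the vertex integrity is k, one can find in FPT time a set K with |K| ≤ k such that all components of G−K have at most k vertices [16]. Make the root a k-hub with these components as satellites, and divide each component into singletons. The cut matrix of a component has at most k rows and at most k columns. So this decomposition has width at most k.

**Tree-cut width.** Apply the FPT 2-approximation of [17], and make the resulting tree-cut decomposition nice as in [9]. By [9, Sections 3 and 4], this gives a number w at most twice the tree-cut width, a rooted tree, and a partition of V into possibly empty bags X_x indexed by its nodes. Writing Y_x for the union of the bags in the subtree of x, we have:

- |X_x| ≤ w, and at most w edges leave Y_x;
- all but at most 2w+1 children y of x are *light*, meaning that all neighbours of Y_y outside Y_y lie in X_x.

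Let Z_x be the union of X_x and the sets Y_y of the light children. Divide Y_x into Z_x and the sets Y_y of the other children. Divide Z_x into the singletons of X_x and the sets Y_y of the light children. Discard empty sets, and identify each node having only one child with that child.

Put k = w(2w+2). Each Y_x is divided into at most 2w+2 ≤ k parts, and each Z_x is a k-hub. An edge leaving Z_x also leaves Y_x or the set Y_y of a non-light child. Hence at most k edges leave any non-singleton node, so every node is a k-near-split. Theorem 3 applies. ∎

## 5. Lower bounds

### 5.1 A source problem

An instance of **List Circulation** is an orientation of a simple graph without isolated vertices. Each arc e has a nonempty list Λ_e of positive integers, written in unary. The task is to choose y_e ∈ Λ_e so that inflow equals outflow at every node.

Total inflow always equals total outflow. It is therefore equivalent to require only that inflow is *at most* outflow at every node.

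**Lemma 12.** List Circulation is W[1]-hard parameterized by the number of arcs.

*Proof.* We reduce from Clique, using the standard convexity encoding behind Behrend and Sidon sets. Let F be a graph on {1,…,N} with at least one edge, and let h be the clique size sought, with 3 ≤ h ≤ N. Put γ(i) = i + hN·i². A sum of at most h−1 values γ(i) determines both Σi and Σi², by division with remainder by hN.

Take a node z, nodes a = 1,…,h, and a node ab for each pair of these. The arcs and lists are:

| Arc | List |
|---|---|
| z → a | (h−1)γ(i), for i ∈ V(F) |
| a → ab and b → ab | γ(i), for i ∈ V(F) |
| ab → z | γ(i) + γ(j), for ij ∈ E(F) |

Suppose that a circulation sends (h−1)γ(i_a) into a and values γ(j_b) out of a. Then Σ_b j_b = (h−1)i_a and Σ_b j_b² = (h−1)i_a². So Σ_b (j_b − i_a)² = 0, and every j_b equals i_a.

Conservation at ab now gives γ(i_a) + γ(i_b) = γ(i) + γ(j) for an edge ij of F. Two numbers are determined by their sum and their sum of squares, so {i_a,i_b} = {i,j}. Hence i₁,…,i_h form a clique.

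Conversely, a clique gives conservation at every node other than z, and therefore also at z. ∎

### 5.2 Proof of Theorem 5

If all matrices in 𝓜 are k-simple, then an 𝓜-decomposition of arity d has width at most max(k,d). Theorem 3 applies.

Suppose that there is no such k. We claim that 𝓜 contains one of these four families:

- **(a)** all two-column matrices whose rows are (1,0) or (0,1);
- **(b)** all two-column matrices whose rows are (1,0) or (1,1);
- **(c)** all identity matrices;
- **(d)** all complements of identity matrices.

First suppose that, for every r, some matrix in 𝓜 has two distinct nonzero rows that each occur at least r times. If their supports are incomparable, two suitable columns give pattern (a). If the supports are nested, two suitable columns give pattern (b). One pattern occurs for arbitrarily large r, so 𝓜 contains the whole family.

Otherwise, the number of distinct rows is unbounded in 𝓜. We use a theorem of Ding, Oporowski, Oxley and Vertigan [18]: a 0/1 matrix with sufficiently many distinct rows contains, up to permutations, an r × r identity matrix, its complement, or the r × r matrix with ones exactly on and below the diagonal. Large triangular matrices contain large instances of (b). This proves the claim.

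**Cases (a) and (b).** We reduce from List Circulation. Let α be the number of arcs, let L be one more than the largest list entry, and put τ = 3Lα + 2.

Create a *check vertex* r_v for each node v. For each arc e = (u→v) and each y ∈ Λ_e, create an *option*. It consists of a *centre* joined to two independent sets T and T′ of *ports*, attached as follows.

- In case (a), T has L−y vertices, joined to r_u. The set T′ has L+y vertices, joined to r_v. Put β = 1.
- In case (b), T has 2L−2y vertices, joined to r_u. The set T′ has L+y vertices, joined to both r_u and r_v. Put β = 3.

In both cases, r_v has L+y neighbours in the option and r_u has βL−y. Finally, attach τ − L·indeg(v) − βL·outdeg(v) ≥ 2 pendant vertices to each r_v.

All these roles are first-order definable. The pendant vertices are those of degree one, and the check vertices are their neighbours. The ports are the other neighbours of check vertices, and the remaining vertices are centres. Two centres belong to the same arc exactly when they have the same check vertices at distance two. So a fixed first-order formula can say:

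> X consists of all pendant vertices and the ports of exactly one option of each arc.

For such a set, r_v has τ + inflow(v) − outflow(v) selected neighbours. A centre has at most 3L ≤ τ, and all other vertices have none. The set is therefore fair exactly when the chosen values form a circulation.

It remains to give an 𝓜-decomposition. The root has one child for each check vertex together with its pendant vertices. It also has one child for each arc, namely the union of the options of that arc.

Divide the child of an arc into single options along a binary tree. Every union of options of one arc has a cut matrix of the form (a) or (b), respectively. Divide each option into its centre, T and T′. Every subset of T, of T′, or of a check vertex with its pendant vertices is a split, so these sets can be divided along arbitrary binary trees. The arity is O(α).

**Cases (c) and (d).** Deciding 3-colourability of a graph F of maximum degree four is NP-hard [19]. Obtain G by subdividing each edge of F twice. Vertices of degree at most two do not affect 3-colourability. So F is 3-colourable exactly when G satisfies this fixed MSO₁ sentence:

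> The vertices of degree at least three can be 3-coloured so that any two at distance three receive different colours.

A *block* consists of a vertex of F and its neighbours in G. The blocks partition V(G). Divide V(G) into blocks along a binary tree, and divide each block into singletons. The arity is at most five.

The edges leaving a union of blocks form a matching, so this is an 𝓜-decomposition in case (c).

In case (d), complement G and exchange adjacency and non-adjacency in the sentence. The cut matrix of a union of blocks now has at most one zero in each row and column. Up to permutations, it is a submatrix of the complement of an identity matrix.

In both cases, set τ = |V(G)|, so that every set is fair. The problem is then NP-hard for a constant value of the parameter, and hence W[1]-hard. ∎

### 5.3 Proof of Theorem 6

Take an instance of List Circulation with α arcs and largest list entry y_max. Put L = 2y_max + 2. Create a check vertex r_v for each node v and a check vertex r_e for each arc e.

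Each arc e = (u→v) gets two *groups* of cliques. For every y ∈ Λ_e:

- the group e⁺ contains six cliques of size L+y, completely joined to r_e and r_v;
- the group e⁻ contains six cliques of size L−y, completely joined to r_e and r_u.

Let ν be the total number of clique vertices. Clique sizes lie between L/2 and 3L/2, so ν ≥ 6αL. Put τ = ν − 2αL ≥ 4αL. To a check vertex joined to g groups, attach τ − gL ≥ 2 pendant vertices. The O(α) check vertices form a twin cover.

A *selection* consists of all pendant vertices and exactly one clique from each group. Being a selection is expressed by a fixed first-order formula. Indeed, the check vertices are the neighbours of degree-one vertices, and different groups have different neighbourhoods among the check vertices.

Let y_e⁺ and y_e⁻ be the values chosen by a selection. A vertex that is not a check vertex has at most 3L/2 ≤ τ selected neighbours. Counting at r_e and r_v shows that the selection is fair exactly when

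$$
y_e^+\le y_e^-\ \text{ for all arcs }e,\qquad \sum_{e\text{ into }v}y_e^+\le\sum_{e\text{ out of }v}y_e^-\ \text{ for all nodes }v.
$$

Put δ = Σ_e (y_e⁺ − y_e⁻). A fair selection with δ ≥ 0 has y_e⁺ = y_e⁻ for every e. Such a selection therefore exists if and only if a circulation exists.

A selection contains exactly 2αL + δ clique vertices. Taking κ to be 2αL plus the number of pendant vertices proves part 1.

For part 2, add one more check vertex z, joined to all clique vertices and to two new pendant vertices. Any selection contains at most 3αL + 2 ≤ τ neighbours of z, so the same choices of cliques are fair as before.

Require W₁ to be a selection and W₂ to be the set of clique vertices outside W₁. Then |W₂| = τ − δ. Since z is adjacent to all of W₂, this set is fair exactly when δ ≥ 0. ∎

## 6. Concluding remarks

The dependence on φ in Theorem 1 is non-elementary, whereas the algorithm of [1] for twin cover has an elementary dependence. For split-width this is unavoidable unless P = NP, because it is already unavoidable for MSO model checking on trees [20].

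Theorem 3 takes a decomposition as input. We have constructed one for bounded split-width, modular-width, vertex integrity and tree-cut width. Whether decompositions of approximately minimum width can be found in FPT time for all graphs is left open.
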